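\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}

\title{Connected Sums of Legendrian Knots without Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Legendrian and transverse knots with tight complement in a composite knot type, in all contact structures, in terms of tight contact structures on the exteriors of the summands. For knots up to contactomorphism, this removes the tightness hypothesis from the connected sum theorem of Etnyre and Honda. As a consequence we determine when a sum of non-loose knots is non-loose, and we find all non-loose knots of composite type that are not Legendrian connected sums.
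\end{abstract}

\maketitle

\section{Introduction}

The classification of Legendrian knots has developed differently in tight and in overtwisted manifolds. In tight manifolds there are general structure theorems. The basic one, due to Etnyre and Honda \cite{EH2}, says that a Legendrian knot of composite type is a Legendrian connected sum, uniquely up to shifting stabilizations and permuting summands. It has been extended to certain satellites \cite{EV}, and sums of families have been studied in \cite{FMP}. In overtwisted manifolds the interesting knots are the \emph{non-loose} ones, whose complements are tight, since the others are determined up to contactomorphism by homotopy data (see \cite{Et}). Non-loose unknots and torus knots have been classified \cite{EF,EMM}, and it is known which knot types have non-loose representatives \cite{CEMM}. Much less is known about sums. A sum of non-loose knots can be loose \cite{Ca}. Shah \cite{Sh} recently used Honda's gluing theorem \cite{H4} to restate non-looseness of a sum as a condition on all states reachable by passing bypasses across the summing annulus, but did not determine those states.

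The goal of this paper is a connected sum theorem with no hypothesis on the contact structure, the manifolds or the knots. Our main theorem (Theorem~\ref{main}) lists all Legendrian representatives of $K_1\#K_2$ with tight complement. Besides the Legendrian representatives of the summands, one must use tight structures on their exteriors with meridional dividing curves. Two moves are added to the shifting of stabilizations, and there is a family of knots, not obtained by connected sum, to which no move applies. The meridional structures of a sum are in turn determined by those of the summands (Theorem~\ref{iterate}), so the result extends to any number of summands. We deduce the Etnyre--Honda statement for a class of knots containing all knots in tight manifolds and all non-destabilizable non-loose knots. We also show that outside this class it fails in three ways: decompositions need not exist, they need not be unique, and shifting stabilizations need not detect looseness.

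Like \cite{EH2}, the proof starts from the state traversal method of Colin \cite{Co} and Honda \cite{H4}. Without tightness, the summing annulus may carry arbitrarily many closed dividing curves. The main point is that the process of removing these curves is confluent until only one is left. The argument is modeled on the Eilenberg--Zilber lemma for simplicial sets and on Newman's diamond lemma. Its one-sided part is close to Honda's factorization of nonrotative layers \cite{H3} and to the Attach${}={}$Dig principle of \cite{HKM}.

As is customary for non-loose knots, we obtain a classification up to contactomorphism. In the tight $S^3$ this is the same as Legendrian isotopy. In an overtwisted manifold isotopy is finer, already for unknots \cite{Vo}, and we do not treat it.

Section~\ref{background} sets up notation. The main theorem is stated in Section~\ref{statement} and applied in Section~\ref{applications}. Its proof occupies Sections~\ref{technical} and~\ref{proofs}.

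\section{Background and notation}\label{background}

We use convex surface theory as developed in \cite{H1}. Contact structures are positive and cooriented. On a manifold with convex boundary they are taken up to isotopy through structures with a fixed oriented dividing set. By Giroux flexibility this amounts to isotopy rel boundary. We write $0$ for every overtwisted structure. All operations send $0$ to $0$, and a pair with an entry $0$ is also written $0$.

Let $K$ be an oriented framed knot in a closed oriented 3-manifold $M$, with exterior $E(K)$, meridian $\mu$ and longitude $\lambda$. The class $\lambda+t\mu$ has slope $t$, and $\mu$ has slope $\infty$. For $t\in\mathbb Z$ let $\cL_t(K)$ be the set of tight structures on $E(K)$ with two dividing curves of slope $t$, and put $\cL(K)=\bigsqcup_t\cL_t(K)$. Filling $L\in\cL_t(K)$ with a standard neighborhood gives a contact structure on $M$ in which $K$ is Legendrian, with twisting $\tb(L)=t$. We call the elements of $\cL(K)$ \emph{non-loose knots}, whether or not the structure on $M$ is overtwisted. Their contactomorphism classes, which we call \emph{coarse classes}, are the orbits of the mapping class group of $E(K)$ rel boundary. The stabilizations $S_\pm\colon\cL_t\to\cL_{t-1}\cup\{0\}$ attach the two basic slices from slope $t$ to slope $t-1$.

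A bypass attaching arc meets the dividing set in three points, and the middle point cuts it into two \emph{halves}. The arc \emph{has a bigon} if one half, together with an arc of the dividing set that misses the third point, bounds a disk. We use the following standard facts \cite{H1,H4}.
\begin{enumerate}
\item[(B1)] A bypass layer turned upside down is a bypass layer, and attachments along disjoint arcs commute.
\item[(B2)] Bypasses on both sides of one arc yield an overtwisted disk.
\item[(B3)] If the arc has a bigon, then either the attachment creates a contractible dividing curve or the layer is $I$-invariant.
\end{enumerate}

For $j\geq1$ let $\cM^\ep_j(K)$ be the set of tight structures on $E(K)$ whose dividing set consists of $2j$ meridians $\gamma_0,\dots,\gamma_{2j-1}$, in cyclic order. The sign $\ep=\pm$ records the orientation of $\gamma_0$. It is normalized in \eqref{signs} below, and is dropped when it is clear. Fix a base point on $\gamma_0$.

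Let $j\geq2$ and $1\leq i\leq 2j-1$, and let $a_i$ be an attaching arc running from $\gamma_{i-1}$ across $\gamma_i$ to $\gamma_{i+1}$. A bypass along $a_i$, on either side, merges these three curves. We then straighten and renumber the curves, keeping the base point fixed. Define
\[
c_i\colon\cM^\ep_j\to\cM^\ep_{j-1}\cup\{0\},\qquad u_i\colon\cM^\ep_{j-1}\to\cM^\ep_j
\]
as follows. The map $c_i$ attaches a bypass along $a_i$ from the outside. The structure $u_ix$ contains a bypass along $a_i$ whose removal leaves $x$; we say that it has a \emph{fold} at $\gamma_i$.

Both layers are nonrotative and invariant in the $\mu$-direction. A nonrotative layer is determined by the dividing set of a horizontal annulus \cite[Lemma~5.7]{H1}. For $c_i$ and $u_i$ this dividing set has one boundary-parallel arc, straddling $\gamma_i$, and its other arcs cross the annulus and miss the segment over the base point. Stacking these diagrams gives the Temperley--Lieb relations
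\begin{equation}\label{TL1}
c_iu_i=0,\qquad c_{i\pm1}u_i=\mathrm{id},
\end{equation}
and, for $k\geq i+2$,
\begin{equation}\label{TL2}
\begin{aligned}
c_iu_k&=u_{k-2}c_i,&\qquad c_ku_i&=u_ic_{k-2},\\
c_ic_k&=c_{k-2}c_i,& u_ku_i&=u_iu_{k-2}.
\end{aligned}
\end{equation}
They hold whenever all terms are defined. By \eqref{TL1}, $u_i$ does preserve tightness, and it is injective.

Now let $j=1$. The attaching arcs from $\gamma_0$ across $\gamma_1$ to $\gamma_0$ differ by meridional Dehn twists. A bypass along such an arc, on a given side, produces two curves of integer slope, and every integer arises from exactly one arc. Define
\[
\beta^\ep_t\colon\cM^\ep_1\to\cL_t\cup\{0\},\qquad \sigma^\ep\colon\cL\to\cM^\ep_1\cup\{0\}
\]
in the same manner: $\beta_t^\ep$ attaches such a bypass from the outside, and $\sigma^\ep L$ contains such a bypass whose removal leaves $L$. These layers are basic slices, so they do not depend on how the curves are straightened \cite[Proposition~4.7]{H1}. The map $\sigma^\ep$ is the attachment of Stipsicz and V\'ertesi \cite{SV}. A knot $\beta^\ep_tx$ always lies in an overtwisted manifold, because it has a neighborhood with meridional dividing curves.

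\begin{lem}\label{e}
For every $t$ we have $c_1u_3=c_3u_1=\sigma^\ep\beta^\ep_t$ on $\cM^\ep_1$, and $\beta^\ep_tc_1=\beta^\ep_tc_3$ on $\cM^\ep_2$.
\end{lem}

\begin{proof}
Choose $a_1$ and $a_3$ disjoint on the torus with four dividing curves. After a bypass move along either arc, the other runs from the new $\gamma_0$ across the new $\gamma_1$ to $\gamma_0$. The layer $c_1u_3$ consists of an inner bypass along $a_3$ and an outer one along $a_1$. Exchanging their heights by (B1) gives $\sigma^\ep\beta^\ep_t$ for some $t$. Twisting $a_1$ along $\gamma_1$ keeps the arcs disjoint and does not change $c_1$, but it changes $t$ by one. So all $t$ occur. The same argument applies to $c_3u_1$. For the last identity, attach both bypasses from the outside, in either order.
\end{proof}

We write $e=\sigma^\ep\beta^\ep_t$. This is the $\mu$-invariant layer whose horizontal annulus is divided by two boundary-parallel arcs. It is tight and has twisting $\pi$ \cite{H1,H2}.

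The slopes $t-1,t,\infty$ span a Farey triangle. By the classification of basic slices and additivity of the relative Euler class \cite{H1}, one stabilization $S$ satisfies $\sigma^\ep S=\sigma^\ep$ and the other satisfies $\sigma^\ep S=0$. Likewise one satisfies $S\beta^\ep_t=\beta^\ep_{t-1}$ and the other satisfies $S\beta_t^\ep=0$. The first stabilization is the same in both statements, since the layer $e$ is tight. We name the signs so that
\begin{equation}\label{signs}
\sigma^\ep S_\ep=\sigma^\ep,\quad \sigma^\ep S_{-\ep}=0,\quad S_\ep\beta^\ep_t=\beta^\ep_{t-1},\quad S_{-\ep}\beta^\ep_t=0.
\end{equation}
In particular $\sigma^{-\ep}\beta^\ep_t=0$.

\begin{lem}\label{onecurve}
Attach a bypass to a convex boundary torus from the outside, along an arc $\alpha$ that meets only one dividing curve $\gamma$. Suppose the result is tight. Then either $\alpha$ has a bigon and the layer is $I$-invariant, or the number of dividing curves increases.
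\end{lem}

\begin{proof}
By (B3) we may assume there is no bigon. Each half of $\alpha$ cuts a disk from an annulus adjacent to $\gamma$, and the side of each disk on $\gamma$ then contains the third point. This determines $\alpha$ up to reflection. The three points cut $\gamma$ into three arcs, and one of the two bypass moves along $\alpha$ closes each of these into a separate curve parallel to $\gamma$.

Suppose it were the inner move. Read from the inside outward, the inner layer would be some $c_i$. By \eqref{TL1}, this layer occurs at the outer end of an $I$-invariant collar. There would thus be bypasses on both sides of $\alpha$, contradicting (B2). So it is the outer move.
\end{proof}

\section{The main theorem}\label{statement}

We begin with the theorem to be extended, \cite[Theorem~3.4]{EH2}.

\begin{thm}[Etnyre--Honda]\label{EH}
In a tight contact manifold, every Legendrian representative of a sum $K_1\#\cdots\#K_n$ of prime knots has the form $L_1\#\cdots\#L_n$. The summands are unique up to shifting stabilizations between them and permuting equivalent summands.
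\end{thm}

Now let $K_1\subset M_1$ and $K_2\subset M_2$ be arbitrary, and let $K=K_1\#K_2$ have the induced framing. The summing sphere meets $E=E(K)$ in an annulus $A$. It cuts $E$ into $E_1=E(K_1)$ and $E_2=E(K_2)$, and cuts $\partial E$ into annuli $B_1$ and $B_2$. Give $\partial E$ two dividing curves of slope $t$, meeting each component of $\partial A$ in two points. We consider two kinds of dividing set on $A$.

A dividing set of \emph{level $0$} consists of two arcs crossing $A$. After rounding corners, tight structures on the two sides form a pair $(L_1,L_2)\in\cL(K_1)\times\cL(K_2)$ with $\tb(L_1)+\tb(L_2)+1=t$. They glue to the exterior of $L_1\#L_2$ \cite{EH2}. Each value of $\tb(L_1)$ comes from exactly one such dividing set.

A dividing set of \emph{level $l\geq1$} consists of two boundary-parallel arcs and $2l-1$ core circles. On each $\partial E_r$ the two arcs join the arcs of $B_r$ to form one more meridian, which we call $\gamma_0$. We place the base point on $\partial A$ and call the circles $\gamma_1,\dots,\gamma_{2l-1}$ on both sides. (The numbering follows the orientation of $K_2$ and runs against that of $K_1$.) Tight structures on the two sides form a pair $(x,y)\in\cM^\ep_l(K_1)\times\cM^\ep_l(K_2)$, with either sign $\ep$. Write $[x,y]_t$ for the glued structure.

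We say that $x\in\cM^\ep_1$ \emph{slides} if $u_1x=u_3x$. It is \emph{rigid} if it does not slide and is not in the image of $\sigma^\ep$. For $l\geq2$, an element of $\cM^\ep_l$ is \emph{rigid} if it has no fold at any of $\gamma_1,\dots,\gamma_{2l-1}$. Let $\cP_t$ consist of $0$, all pairs of level $0$ or $1$, and all pairs of higher level with both entries rigid.

\begin{thm}\label{main}
For any knots $K_1$, $K_2$ and any $t$, gluing induces a bijection
\[
C\colon \cP_t/\!\sim\ \longrightarrow\ \cL_t(K_1\#K_2)\cup\{0\}
\]
with $C(0)=0$. The relation $\sim$ is generated by the following moves, together with those obtained by exchanging the roles of the two entries:
\begin{enumerate}
\item $(S_\pm L_1,L_2)\sim(L_1,S_\pm L_2)$;
\item $(L,\beta^\ep_sy)\sim(\sigma^\ep L,y)$, where $y\in\cM^\ep_1(K_2)$ and $s=t-1-\tb(L)$;
\item $(x,c_1v)\sim(x,c_3v)$, where $x\in\cM^\ep_1(K_1)$ slides and $v\in\cM^\ep_2(K_2)$.
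\end{enumerate}
\end{thm}

Theorem~\ref{main} is proved in Section~\ref{proofs}. No move involves a pair of rigid structures, so we obtain the following.

\begin{cor}\label{rigid}
The sum $L_1\#L_2$ is loose if and only if $(L_1,L_2)\sim0$. If $x$ and $y$ are rigid, then $[x,y]_t$ is non-loose, determines $x$ and $y$, and is not of the form $L_1\#L_2$.
\end{cor}

\begin{rmk}
If $x=\sigma^\ep L$, then (3) follows from (2) and Lemma~\ref{e}. We do not know whether a structure can slide without having this form, and hence whether (3) can always be omitted.
\end{rmk}

To add a third summand we need the meridional structures on $E$. Give $\partial E$ the dividing set of $\cM^\ep_j(K)$. Position $\partial A$ so that each component crosses $\gamma_0$ twice, $B_1$ has a dividing set of level $0$, and $B_2$ has one of level $j$. If $A$ has level $l$ and matching sign, the two sides form a pair
\[
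(x,y)\in\cM^\ep_l(K_1)\times\cM^\ep_{l+j}(K_2),\qquad l\geq0,
\]
where $\cM_0^\ep$ means $\cL$. The circle $\gamma_i$ of $\partial E$, $i\geq 1$, is the circle $\gamma_{2l+i}$ of $\partial E_2$. Write $\langle x,y\rangle$ for the glued structure. Between $\cM_0^\ep$ and $\cM_1^\ep$, we let $u_1$ mean $\sigma^\ep$ and $c_1$ mean any of the maps $\beta^\ep_s$.

\begin{thm}\label{iterate}
For $j\geq1$, gluing identifies $\cM^\ep_j(K_1\#K_2)\cup\{0\}$ with the set of these pairs and $0$, modulo
\begin{equation}\label{transfer}
(u_ix,y)\sim(x,c_iy),\qquad (c_ix,y)\sim(x,u_iy).
\end{equation}
Here $1\leq i\leq 2l-1$, where $l$ is the larger of the two levels. On a pair of level $l$,
\[
c_i\langle x,y\rangle=\langle x,c_{2l+i}y\rangle,\qquad u_i\langle x,y\rangle=\langle x,u_{2l+i}y\rangle .
\]
On a pair of level $0$, the maps $S_\pm$, $\sigma$, $\beta$ act on the second entry. On a pair of level $l\geq1$ and sign $\ep$,
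\[
\sigma^\ep[x,y]_t=\langle x,u_{2l+1}y\rangle,\qquad \beta^\ep_t\langle x,y\rangle=[x,c_{2l+1}y]_t .
\]
\end{thm}

With \eqref{TL1} and \eqref{signs}, the last formula gives, for $l\geq1$,
\begin{equation}\label{deep}
[x,y]_t=\beta^\ep_t\langle x,u_{2l}y\rangle,\quad S_\ep[x,y]_t=[x,y]_{t-1},\quad S_{-\ep}[x,y]_t=0,
\end{equation}
and also $\sigma^{-\ep}[x,y]_t=0$. Thus the sets $\cL$, $\cM_j^\ep$ of a sum, with all their operations, are computed from those of the summands. By induction this applies to $K_1\#\cdots\#K_n$.

\section{Applications}\label{applications}

Call $L\in\cL(K)$ \emph{ordinary} if it is not in the image of any $\beta^\ep_t$. Knots in tight manifolds are ordinary. By \eqref{signs}, so are non-destabilizable non-loose knots, and so is any destabilization of an ordinary knot. A \emph{shift class} is a class of tuples $(L_1,\dots,L_n)$ under moves of type (1). It is \emph{ordinary} if every entry of every member is ordinary, and in particular nonzero.

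\begin{thm}\label{ordinary}
Connected sum is a bijection from the ordinary shift classes onto the ordinary elements of $\cL(K_1\#\cdots\#K_n)$. If the $K_i$ are prime knots in $S^3$, the same holds for coarse classes, once permutations of isotopic summands are allowed.
\end{thm}

A contact connected sum is tight exactly when its summands are \cite{Co}. So Theorem~\ref{EH} for $S^3$ is a special case.

\begin{proof}
Let $n=2$. By Theorem~\ref{iterate}, move (2) and \eqref{deep}, a knot fails to be ordinary exactly when it is glued from a pair of positive level. A pair of level $0$ admits a move other than (1) exactly when one entry is not ordinary. The claim now follows from Theorem~\ref{main}.

For $n>2$, apply this to $K'\#K_n$, where $K'=K_1\#\cdots\#K_{n-1}$. Stabilizing a sum in $\cL(K')$ is the same as stabilizing a summand. A destabilization of an ordinary sum is ordinary, so by induction it comes from destabilizing one entry of a shifted tuple. Hence shifts of the pair correspond to shifts of the $n$-tuple, and the first statement follows.

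For the second we use Budney's theorem \cite{Bu} that long knots form a free little 2-cubes object on the prime ones. On fundamental groupoids it implies that diffeomorphisms of the exterior rel boundary are generated by diffeomorphisms of the $E(K_i)$ and by half twists exchanging adjacent summands. The former preserve the coarse classes of the entries. A half twist is the identification $E_i\cup_AE_{i+1}=E_{i+1}\cup_AE_i$, corrected in a collar of the boundary by half a rotation along the knot. We may rotate along the dividing curves. This changes the map only by meridional twists, which are products of diffeomorphisms of the summands. The correction then has no effect on the contact structure. So $L_i\#L_{i+1}$ is sent to $L_{i+1}\#L_i$, up to coarse equivalence of the entries.
\end{proof}

Next we consider sums in which a summand is not ordinary.

\begin{thm}\label{criterion}
Let $L_1$ and $L_2$ be non-loose knots.
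\begin{enumerate}
\item[(a)] If $\sigma^\ep L_1$ and $\sigma^\ep L_2$ are tight, then $L_1\#L_2$ is non-loose and determines the pair $(\sigma^\ep L_1,\sigma^\ep L_2)$.
\item[(b)] If $L_1=\beta^\ep_sx$ and $\sigma^\ep L_2$ is overtwisted, then $L_1\#L_2$ is loose.
\item[(c)] If neither knot is ordinary, then $L_1\#L_2$ is non-loose if and only if $\sigma^\ep L_1$ and $\sigma^\ep L_2$ are both tight for some $\ep$.
\end{enumerate}
\end{thm}

\begin{proof}
First note that
\begin{equation}\label{nonrigid}
ex=0\quad\text{whenever $x\in\cM_1^\ep$ is not rigid.}
\end{equation}
If $x$ slides, then $ex=c_1u_3x=c_1u_1x=0$. If $x=\sigma^\ep L$, then $\beta^\ep_sx=0$ for some $s$ by (B2), and $ex=\sigma^\ep\beta^\ep_sx=0$.

Fix $\ep$ and define $\Phi$ on $\cP_t$ as follows. On level $0$ put $\Phi(L_1,L_2)=(\sigma^\ep L_1,\sigma^\ep L_2)$. On level $1$ with sign $\ep$, put $\Phi(x,y)=(x,ey)$ if $x$ is not rigid, and $\Phi(x,y)=(ex,y)$ if $y$ is not rigid. When both rules apply, both give $0$ by \eqref{nonrigid}. Put $\Phi=0$ on all other pairs. Then $\Phi$ is invariant under (1) by \eqref{signs}. It is invariant under (2) because $\sigma^\ep\beta_s^\ep=e$ and $\sigma^\ep\beta_s^{-\ep}=0$. It is invariant under (3) because $ec_1=ec_3$ by Lemma~\ref{e}. This proves (a).

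Part (b) is move (2). In (c), write $L_1=\beta^\ep_sx$ and $L_2=\beta^{\eta}_{s'}y$, and suppose the sum is non-loose. By (b), $\sigma^\ep L_2\neq0$, which forces $\eta=\ep$. By (b) again, $\sigma^\ep L_1\neq0$. The converse is (a).
\end{proof}

\begin{thm}\label{failure}
Without tightness, Theorem~\ref{EH} fails for knots in $S^3$ in each of the following ways.
\begin{enumerate}
\item[(a)] For any prime knots $K_1,K_2$ and any $t$, there are infinitely many coarse classes of non-loose representatives of $K_1\#K_2$ with $\tb=t$ that are not Legendrian connected sums of nontrivial knots.
\item[(b)] There are two pairs with the same non-loose sum that are not related by shifts and permutations.
\item[(c)] There is a shift class consisting of pairs of non-loose knots whose sum is loose.
\end{enumerate}
\end{thm}

\begin{proof}
Every nontrivial knot in $S^3$ has non-loose representatives with arbitrarily many boundary-parallel Giroux torsion layers \cite[Theorem~1.7]{CEMM}. Cutting along a torus of slope $\infty$ deep inside these layers gives $x\in\cM_1^\ep$ with $e^2x\neq0$. Reversing the coorientation changes $\ep$, so both signs occur.

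(a) The structure $x$ is rigid by \eqref{nonrigid}. For $l\geq2$ let $w=u_{l-1}\cdots u_2u_1x\in\cM_l$; the diagram of this layer has $l-1$ nested arcs. We claim that $w$ has a fold only at $\gamma_{l-1}$. A fold at $\gamma_i$ forces $c_iw=0$, where $c_0$ is defined like the other $c_i$. For $i\neq l-1,2l-1$, the diagram of $c_iu_{l-1}\cdots u_1$ has two crossing arcs and no closed curve. So $c_iw$ is obtained from $x$ by folds, and is tight. Also $c_{2l-1}w=u_{l-1}\cdots u_2\,ex\neq0$ by \eqref{TL2} and Lemma~\ref{e}. This proves the claim. Renumbering so that $\gamma_{l-1}$ becomes $\gamma_0$ makes $w$ rigid.

Hence for every $l\geq1$ there is a non-loose knot $L^l$ with $\tb=t$, glued from a rigid pair of level $l$. By Remark~\ref{minlevel}, it is not glued from any pair of lower level. Since $K_1$ and $K_2$ are prime, every essential meridional annulus in $E$ is isotopic to $A$. If each of its boundary components meets the dividing set twice, the isotopy can be chosen to preserve the dividing set of $\partial E$, by sliding along it. So $l$ is the least level of any such convex annulus for $L^l$, and is a coarse invariant. For a nontrivial Legendrian connected sum this invariant is $0$.

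(b) Let $L$ be the right-handed trefoil with $\tb=1$ in the tight $S^3$. Contact $(+1)$-surgery on $L$ is tight \cite{LS}, and $\sigma^\ep L$ is the exterior of a stabilization of the dual knot. So $\sigma^\ep L\neq0$. Two moves of type (2) give
\[
(\beta^\ep_sex,\,L)\sim(ex,\,\sigma^\ep L)\sim(\beta^\ep_sx,\,\beta^\ep_1\sigma^\ep L).
\]
The sum is non-loose by Theorem~\ref{criterion}(a). The first pair has an entry in the tight $S^3$ and the last does not. Shifts do not change the ambient contact structures.

(c) Take $\ep=-$, and let $L$ be the figure eight knot with $\tb=-3$ in the tight $S^3$. Conway \cite[Section~3]{Con} proved that $\sigma^-L$ is overtwisted. So $\beta^-_sx\#L$ is loose by Theorem~\ref{criterion}(b). Consider pairs $(L_1,L_2)$ with $\sigma^-L_1=ex$, and with $L_2$ a figure eight knot in the tight $S^3$ satisfying $\tb-\operatorname{rot}=-3$. Neither entry of such a pair is a positive stabilization. For $L_1$ this follows from \eqref{signs}, and for $L_2$ from the bound $\tb-\operatorname{rot}\leq-3$ of \cite{EH1}. Shifting negative stabilizations preserves both conditions. So the shift class of $(\beta^-_sx,L)$ consists of such pairs.
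\end{proof}

Finally we turn to transverse knots. These correspond to Legendrian knots up to negative stabilization \cite[Theorem~2.10]{EH1}, and a transverse knot is non-loose exactly when all its Legendrian approximations are \cite{Et}. So the set $\cT(K)$ of non-loose transverse knots is the set of nonzero elements in the direct limit of the $\cL_t(K)\cup\{0\}$ under $S_-$. By \eqref{signs}, the maps $S_+$, $\sigma^-$ and $\beta^-$ pass to the limit.

\begin{thm}
Theorem~\ref{main} holds with $\cT$ in place of $\cL_t$ and $\cL$, using only the sign $\ep=-$ and only $S_+$ in move (1).
\end{thm}

\begin{proof}
Take the direct limit of the bijections $C$. By \eqref{deep}, $S_-$ fixes the pairs of positive level and sign $-$, and kills those of sign $+$. It also kills both sides of each move (2) or (3) of sign $+$. In the limit, pairs of level $0$ modulo shifts of $S_-$ become pairs of transverse knots.
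\end{proof}

\section{The main technical result}\label{technical}

Give $\partial E$ either of the dividing sets used in Section~\ref{statement}. Then $B_1$ has level $0$, $B_2$ has some level $j\geq0$, and each component of $\partial A$ may be made Legendrian with twisting $-1$.

A \emph{state} consists of a dividing set on $A$ and compatible contact structures on $E_1$ and $E_2$, all up to isotopy. It is $0$ if either structure is overtwisted. For each dividing set we fix the straightening of the rounded dividing sets on $\partial E_1$ and $\partial E_2$, respecting base points. Isotopies on $A$ cause no ambiguity, since the dividing sets in a given isotopy class rel boundary, without contractible components, form a contractible space.

A \emph{transfer} removes a layer $A\times I$ from one side of a state and attaches it to the other. We single out two kinds of layer. A \emph{stabilization layer} is the exterior of two Legendrian arcs in an invariant $S^2\times I$, one straight and the other stabilized once, as in \cite[Lemma~5.3]{EH2}. A \emph{merging layer} is a bypass layer, with either side up, whose arc meets three different components of a dividing set of level $l\geq1$. The middle component is one of the circles $\gamma_i$, and the other side of the layer has level $l-1$.

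\begin{thm}\label{tech}
Gluing identifies the set of tight structures on $E$, together with $0$, with the set of states modulo transfers of stabilization layers and merging layers. Every nonzero state has a dividing set of some level $l\geq0$.
\end{thm}

The proof fills the rest of this section.

\medskip\noindent
\textbf{Step 1.} \emph{The first statement holds if transfers of all bypass layers are allowed.}

This is Honda's gluing theorem \cite[Theorem~3.5]{H4}. It is stated there for irreducible $E$ and incompressible $A$, so we recall the argument, which here needs neither assumption. Transfers do not change the glued structure, and every structure comes from a state, by making $A$ convex. Suppose two convex annuli in $(E,\xi)$ are isotopic rel boundary. Isotopy discretization (\cite{Co}, \cite[Lemma~3.10]{H4}) replaces the isotopy by a sequence of convex annuli, consecutive ones cobounding a product. Each product lies in one side of the preceding state. As long as that state is nonzero, the product is tight and is a stack of bypass layers. Hence two states with the same tight gluing are related by bypass transfers.

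If $\xi$ is overtwisted, a smooth ambient isotopy rel $\partial E$ shrinks an overtwisted disk off $A$. Its inverse moves $A$ off the disk. The resulting sequence of transfers must therefore reach $0$.

\medskip\noindent
\textbf{Step 2.} \emph{If the structure on at least one side is tight, then the dividing set $\Gamma$ on $A$ has some level $l\geq0$.}

The boundary torus of that side has no contractible dividing curve, by Giroux's criterion, and it has an even number of essential ones. Since $\Gamma$ has two endpoints on each component of $\partial A$, it consists either of two crossing arcs, or of two boundary-parallel arcs and $m$ core circles. In the second case the torus has $m+1$ dividing curves if its other annulus has level $0$. It has $m+2+(2j-1)$ if that annulus has level $j\geq1$. So $m$ is odd.

\medskip\noindent
\textbf{Step 3.} It remains to prove the following lemma, since a chain of transfers may be stopped when it first reaches $0$.

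\begin{lem}
Suppose that a tight structure on $E_1$ or $E_2$ has the form $z\cup W$, where $W$ is a bypass layer on $A$. Then $W$ is $I$-invariant, a stabilization layer, or a merging layer.
\end{lem}

\begin{proof}
By Step 2 both sides of $W$ have a level. If the levels differ, let $\Gamma$ be the dividing set of larger level. If they agree, let $\Gamma$ be the one on $\partial z$. By (B1), $W$ is attached to $\Gamma$ along an arc $\alpha$. By (B3) we may assume that $\alpha$ has no bigon in $A$.

\emph{Suppose $\Gamma$ has level $0$.} Then both sides do. A half of $\alpha$ with both ends on one component cuts off a disk. If the side of this disk contains the third point, then the other half gives a bigon. So both halves cross the strips of $A\setminus\Gamma$. There are four such arcs. One chooses the component containing the middle point, and then the order of the endpoints on the other component. For attachment on a given side, one order produces level $1$ and the other produces level $0$. Thus at most two layers are possible. The two stabilization layers are distinct nontrivial bypass layers between dividing sets of level $0$, so $W$ is one of them.

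\emph{Suppose $\Gamma$ has positive level.} Every component of $\Gamma$ now separates $A$. If $\alpha$ meets three components, then $W$ is a merging layer.

Suppose it meets exactly two. Then one half has both ends on the component containing the middle point. If that component is a circle, this half cuts a disk from an adjacent annulus. If it is an arc, this half lies in the half-disk bounded by the arc. The third point is on another component, so in both cases there is a bigon, contrary to assumption.

Finally suppose that $\alpha$ meets only one component $\delta$. The attachment cannot lower the number of circles. So the two levels agree, and $W$ is attached to $\partial z$ from the outside without changing the number of dividing curves. By Lemma~\ref{onecurve}, $\alpha$ has a bigon on the torus $\partial z$. If $\delta$ is a circle, this bigon lies in $A$, a contradiction.

If $\delta$ is an arc, label the points of $\alpha\cap\delta$ as $p_1,p_2,p_3$ along $\alpha$, so that the half $p_1p_2$ lies in the half-disk. This half gives no bigon in $A$, so $p_3$ lies between $p_1$ and $p_2$ on $\delta$, and the half gives no bigon on the torus either. The bigon on the torus therefore belongs to the half $p_2p_3$. Its side misses $p_1$, so it is the subarc of $\delta$ from $p_2$ to $p_3$. The boundary of the bigon thus lies in $A$. Since $A$ is essential in the torus, so does the bigon itself. This is again a contradiction.
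\end{proof}

This completes the proof of Theorem~\ref{tech}.

\section{Proof of Theorems~\ref{main} and~\ref{iterate}}\label{proofs}

Consider a merging layer with middle circle $\gamma_i$. Attached along its side of larger level, it acts as $c_i$. Attached along its other side, it acts as $u_i$. So transfers of merging layers are the relations \eqref{transfer}. Between levels $1$ and $0$, all slopes of $\beta$ occur, by twisting the arc along the core of $A$.

We treat Theorem~\ref{main} first. Let $X$ consist of $0$ and all pairs of all levels. Let $\approx$ be the relation on $X$ generated by move (1) and \eqref{transfer}. Between levels $1$ and $0$, the relation \eqref{transfer} is move (2). Theorem~\ref{tech} says that
\[
X/\!\approx\ =\ \cL_t(K)\cup\{0\}.
\]
For a nonzero pair of level at least $2$, we call each of
\[
(u_ia,y)\to(a,c_iy),\qquad (x,u_ib)\to(c_ix,b)
\]
a \emph{reduction}. Thus $\approx$ is generated by moves (1) and (2) and reductions. A reduction lowers the level, and $\cP_t$ is exactly the set of elements admitting no reduction. The theorem follows from three claims.

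\begin{claim}
The map $C$ is well defined and surjective.
\end{claim}

\begin{proof}
If $x$ slides, then $(x,c_1v)\approx(u_1x,v)=(u_3x,v)\approx(x,c_3v)$. So $C$ is well defined. It is surjective because repeated reduction takes any pair into $\cP_t$.
\end{proof}

\begin{claim}\label{EZ}
Suppose $u_ia=u_ka'\neq0$ in $\cM_l$, with $l\geq2$ and $i<k$. Then $k\geq i+2$. If $l=2$, then $a=a'$ and $a$ slides. If $l\geq3$, there is $z\in\cM_{l-2}$ with $a=u_{k-2}z$ and $a'=u_iz$.
\end{claim}

\begin{proof}
If $k=i+1$, applying $c_i$ gives $0=a'$, which is false. If $l=2$, then $(i,k)=(1,3)$, and applying $c_2$ gives $a=a'$.

Let $l\geq3$, and suppose first that $(i,k)\neq(1,3)$. Put $h=i+1$ if $k\geq i+3$, and $h=i-1$ otherwise. Then $1\leq h\leq k-2$, and
\[
a=c_hu_ia=c_hu_ka'=u_{k-2}c_ha'.
\]
With $z=c_ha'$ we get $u_ka'=u_iu_{k-2}z=u_ku_iz$, and so $a'=u_iz$.

If $(i,k)=(1,3)$ we use $c_4$, which is defined because $l\geq3$. We have $a'=c_4u_3a'=c_4u_1a=u_1c_2a$. With $z=c_2a$ we get $u_1a=u_3u_1z=u_1u_1z$, and so $a=u_1z$.
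\end{proof}

\begin{claim}\label{confluence}
All elements of $\cP_t$ obtained from a given $p\in X$ by repeated reduction lie in one $\sim$-class $N(p)$. Consequently $C$ is injective.
\end{claim}

\begin{proof}
We use induction on the level $l$ of $p$. There is nothing to prove if $p\in\cP_t$. Otherwise let $q$ and $q'$ be two reductions of $p$. We must show that $N(q)=N(q')$. Below, if a pair being reduced is already $0$, then so is the displayed result.

\emph{The reductions use folds in the same entry.} By symmetry, say $p=(u_ia,y)=(u_ka',y)$ with $i\leq k$, and $q=(a,c_iy)$, $q'=(a',c_ky)$. If $i=k$, then $q=q'$, since $u_i$ is injective. Otherwise apply Claim~\ref{EZ}. If $l=2$, then $q\sim q'$ by move (3). If $l\geq3$, then
\[
q=(u_{k-2}z,c_iy)\to(z,c_{k-2}c_iy),\qquad q'=(u_iz,c_ky)\to(z,c_ic_ky),
\]
and the results agree by \eqref{TL2}.

\emph{The reductions use folds in different entries.} Then $p=(u_ia,u_kb)$, and $q=(a,c_iu_kb)$, $q'=(c_ku_ia,b)$. By symmetry assume $i\leq k$. If $k=i$, both are $0$. If $k=i+1$, both are $(a,b)$. If $k\geq i+2$ and $l\geq3$, then
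\[
q=(a,u_{k-2}c_ib)\to(c_{k-2}a,c_ib),\qquad q'=(u_ic_{k-2}a,b)\to(c_{k-2}a,c_ib).
\]
If $k\geq i+2$ and $l=2$, then $(i,k)=(1,3)$. Choose integers with $s+s'+1=t$. Lemma~\ref{e} and two moves of type (2) give
\[
q=(a,\sigma\beta_{s'}b)\sim(\beta_sa,\beta_{s'}b)\sim(\sigma\beta_sa,b)=q'.
\]

So $N$ is well defined. It is unchanged by reductions and by moves (1) and (2), so it descends to $X/\!\approx$. There it is a left inverse of $C$.
\end{proof}

\begin{rmk}\label{minlevel}
A rigid pair is alone in its $\sim$-class. By Claim~\ref{confluence}, every pair with the same gluing reduces to it, and so has at least its level.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{iterate}]
Apply Theorem~\ref{tech} with $j\geq1$. The orientations of the dividing curves on $\partial E_2$ alternate, so a nonzero state of positive level has sign $\ep$. Transfers of merging layers of sign $\ep$ give \eqref{transfer}. These relations imply
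\begin{equation}\label{lift}
(L,y)=(L,c_1u_2y)\sim(\sigma^\ep L,u_2y).
\end{equation}
We check that the remaining transfers follow from \eqref{lift}. A merging layer of sign $-\ep$ can only give $(\beta^{-\ep}_sx,y)\sim0$. This follows from \eqref{lift}, because $\sigma^\ep\beta_s^{-\ep}=0$.

A stabilization layer of sign $\eta$ acts on $E_1$ as $S_\eta$. On $\partial E_2$ its arc meets only $\gamma_0$, and it preserves the number of dividing curves. By Lemma~\ref{onecurve} it acts on $E_2$ either always as the identity or always as $0$. To see which, attach it to the layer $\sigma^\ep$, realized by a bypass in $B_2$. By (B1) the result is the layer $\sigma^\ep S_\eta$, which is tight exactly when $\eta=\ep$. The transfers are therefore $(S_\ep L,y)\sim(L,y)$ and $(S_{-\ep}L,y)\sim0$. Both follow from \eqref{lift} and \eqref{signs}.

Finally, each operation listed in the theorem is given by a bypass along an arc that can be placed in $B_2$. It therefore changes only the second entry. An arc with middle circle $\gamma_i\subset\partial E$ has middle circle $\gamma_{2l+i}\subset\partial E_2$, and this gives the stated formulas.
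\end{proof}

\end{document}
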